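\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Per}{\mathbf{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The stable algebra of a Smale space]{The stable algebra of a Smale space: stationary limits over finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Yashinski proved that the stable $C^*$-algebra of an irreducible Smale space with totally disconnected stable sets is a stationary inductive limit of a Fell algebra with compact spectrum. We remove the hypothesis on the stable sets and replace the Fell algebra by $C(W)\otimes\K$, where $W$ is a finite complex of dimension at most three. The shift of the limit is approximately unitarily equivalent to a power of the automorphism given by the dynamics, and every forward orbit of the latter automorphism approaches the first stage of the limit. Along the way we show that the $K$-theory of the stable algebra is always a stationary limit of a finitely generated group. A non-orientable solenoid shows that both the third dimension and the passage to a power are needed.
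\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DY} Deeley and Yashinski used Wieler's inverse limits \cite{Wie} to describe the stable $C^*$-algebra of an irreducible Smale space with totally disconnected stable sets, that is, of a Wieler solenoid. They showed that it is a stationary inductive limit of a $C^*$-stable Fell algebra with compact spectrum and trivial Dixmier--Douady invariant. The spectrum is usually not Hausdorff, and the $K$-theory of the Fell algebra need not be finitely generated. Here we obtain a stationary decomposition for every irreducible Smale space, and the spectrum is a finite complex.

We first fix notation; details are in Section \ref{SecSmale}. Let $(X,\varphi)$ be an infinite irreducible Smale space with entropy $\log\lambda$, and let $\Per$ be a nonempty finite invariant set. Stable equivalence on the unstable set $X^u(\Per)$ is an \'etale groupoid $G^s(\Per)$, and $S=C^*(G^s(\Per))$ is the stable algebra. It carries the automorphism
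\[ \alpha(a)(x,y)=a(\varphi^{-1}(x),\varphi^{-1}(y)). \]
Our main result is the following.

\begin{theorem}[see Section \ref{SecLimit}]\label{Main}
For every infinite irreducible Smale space there are a finite CW complex $W$ of dimension at most three, a $C^*$-subalgebra $B\cong C(W)\otimes\K$ of $S$, and an automorphism $\sigma$ of $S$ with the following properties.
\begin{enumerate}
\item We have $\sigma(B)\subseteq B$, and $\bigcup_{n\ge0}\sigma^{-n}(B)$ is dense in $S$. Thus, with $\psi=\sigma|_B$,
\[ S\cong\varinjlim\,(C(W)\otimes\K,\psi). \]
\item $\sigma$ is approximately unitarily equivalent to a positive power of $\alpha$.
\item $\lim_{n\to\infty}\dist(\alpha^n(a),B)=0$ for every $a\in S$.
\item The map $K_*(B)\to K_*(S)$ is injective, $\alpha_*$ carries its image into itself, and $K_*(S)\cong\varinjlim(K^*(W),\alpha_*)$.
\end{enumerate}
In the mixing case $W$ can be taken to have $[\Q(\lambda):\Q]$ connected components.
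\end{theorem}

The theorem covers all transitive Anosov diffeomorphisms. Applied to $\varphi^{-1}$, it also covers unstable algebras. For Wieler solenoids, a stationary decomposition with Hausdorff spectrum was available when the map defining the inverse limit is a local homeomorphism \cite{Tho, DGMW, DY}. The later work \cite{DEGY} treats all Wieler solenoids but retains the non-Hausdorff spectrum.

For general Smale spaces, the closest results are the following. By work of Deeley and Strung \cite{DS} and of Deeley, Goffeng and Yashinski \cite{DGY}, the stable algebra of a mixing Smale space is classifiable and has real rank zero. It is therefore an inductive limit of homogeneous algebras, with spaces and maps that vary from stage to stage. Proietti and Yamashita \cite{PY} proved that $K_*(S)$ has finite rank. These facts do not give Theorem \ref{Main}. The stabilized universal UHF algebra has all of these properties, but $\Q$ is not a stationary limit of a finitely generated group. We need the following strengthening of the finite rank theorem.

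\begin{theorem}[see Theorems \ref{Finite} and \ref{Range}]\label{MainK}
For a mixing Smale space there is a finitely generated subgroup $H\subseteq K_*(S)$ with $\alpha_*(H)\subseteq H$ and $K_*(S)=\bigcup_n\alpha_*^{-n}(H)$. The torsion subgroup of $K_*(S)$ is finite, and the suitably normalized trace maps $K_0(S)$ into $\Q(\lambda)$.
\end{theorem}

The decomposition in \cite{DY} is explicit: it comes from an open subgroupoid, and its shift is $\alpha$. Ours uses classification, and we do not claim that $\sigma$ is equal or conjugate to a power of $\alpha$. Some loss is unavoidable. We show that a decomposition by open subgroupoids with Fell algebras exists only for Wieler solenoids. We also give a Wieler solenoid for which no decomposition with compact Hausdorff spectrum has shift approximately unitarily equivalent to $\alpha$ itself. The dimension bound and the number of components in Theorem \ref{Main} are both optimal.

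The main tool is the projection in $U\otimes S$, with $U$ the unstable algebra, that Kaminker, Putnam and Whittaker constructed for their duality theorem \cite{KPW}. We approximate it at a finite stage of an arbitrary decomposition of $S$, and show that a unitary conjugate of this one stage attracts every orbit of $\alpha$. Approximating a projection of $U\otimes S$ at a finite stage of one factor is an idea from \cite{DGY}, where it serves to produce projections. Isometries like the one in Section \ref{SecAttract}, with asymptotic intertwining relations, appear in work of Gerontogiannis, Whittaker and Zacharias \cite{GWZ}. Our connecting maps are of the type used by Goodearl \cite{Goo} and by Elliott and Gong \cite{EG}.

The paper is arranged as follows. Section \ref{SecSmale} collects the known results that we use. Attracting subalgebras are constructed in Section \ref{SecAttract}, and Theorem \ref{MainK} is deduced in Section \ref{SecK}. Section \ref{SecLimit} contains the construction of $W$ and the proof of Theorem \ref{Main}. The optimality statements are proved in Section \ref{SecSharp}.

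\section{Smale spaces and their algebras}\label{SecSmale}

\begin{definition}
A Smale space consists of a compact metric space $(X,d)$, a homeomorphism $\varphi$, constants $\epsilon_X>0$ and $0<\gamma<1$, and a continuous bracket $[x,y]\in X$ defined for $d(x,y)\le\epsilon_X$. The identities
\[ [x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \varphi[x,y]=[\varphi(x),\varphi(y)] \]
are required whenever their terms are defined. For $\epsilon\le\epsilon_X$, the maps $\varphi$ and $\varphi^{-1}$ must contract distances by the factor $\gamma$ on, respectively,
\begin{align*}
X^s(x,\epsilon)&=\{y \mid d(x,y)<\epsilon,\ [x,y]=y\},\\
X^u(x,\epsilon)&=\{y \mid d(x,y)<\epsilon,\ [y,x]=y\}.
\end{align*}
\end{definition}

We assume that $X$ is infinite. Except at the end of the proof of Theorem \ref{Main}, we also assume that $(X,\varphi)$ is mixing.

Two points are stably (unstably) equivalent if their forward (backward) orbits are asymptotic. Let $X^s(\Per)$ and $X^u(\Per)$ be the unions of the stable and of the unstable classes of points of $\Per$. Stable and unstable classes are topologized by taking the local sets above as a base. The groupoid $G^s(\Per)$ of \cite{PS} has a base consisting of the graphs $\{(h(z),z)\}$ of maps
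\begin{equation}\label{basic}
h(z)=\varphi^{-k}[\varphi^k(z),\varphi^k(x_0)],\qquad z\in X^u(y_0,\delta).
\end{equation}
Here $(x_0,y_0)\in G^s(\Per)$, and we take $k$ large and $\delta$ small enough that $\varphi^k(h(z))\in X^s(\varphi^k(z),\epsilon_X/2)$ for all $z$. Replacing $\varphi$ by $\varphi^{-1}$ gives the groupoid $G^u(\Per)$ on $X^s(\Per)$ and its algebra $U$.

The set $X^h=X^s(\Per)\cap X^u(\Per)$ is countable and dense in $X$. Both $S$ and $U$ act faithfully on $\Hs=\ell^2(X^h)$, a compactly supported function acting as the matrix of its values.

\begin{theorem}\label{Known}
The following hold.
\begin{enumerate}
\item $S$ and $U$ are simple, separable and $C^*$-stable. They satisfy the UCT and have finite nuclear dimension and real rank zero \cite{PS, DY, DS, DGY}.
\item Up to scaling, $S$ has a unique densely defined lower semicontinuous trace $\tau$, and each nonzero unital corner has a unique tracial state. Moreover $\tau\circ\alpha=\lambda\tau$ and $\lambda>1$ \cite{Put, DGY}. In particular $S\not\cong\K$, and likewise $U\not\cong\K$.
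\item If $a\in S$ and $b\in U$, then $ab\in\K(\Hs)$ and $\|\alpha^n(a)b-b\alpha^n(a)\|\to0$ as $n\to\infty$ \cite[Lemmas 6.1 and 6.3]{KPW}; see also \cite[Theorem 1.3]{KP}.
\end{enumerate}
\end{theorem}

We use classification in the following form. Total $K$-theory means the groups $K_*(\,\cdot\,)$ together with $K_*(\,\cdot\,;\Z/n)$ for all $n\geq2$.

\begin{theorem}\label{Class}
Let $C$ and $C'$ be unital, simple, separable, infinite-dimensional $C^*$-algebras that satisfy the UCT and have finite nuclear dimension and a unique tracial state.
\begin{enumerate}
\item $C$ has stable rank one, and a nonzero element of $K_0(C)$ is positive exactly when its trace is positive \cite{Win, Ror}.
\item Every graded isomorphism $K_*(C)\to K_*(C')$ preserving the class of the unit and the pairing with the trace is induced by an isomorphism $C\to C'$ \cite{GLN, EGLN, TWW}; see also \cite{CGSTW}.
\item If $C$ has real rank zero, it is the closure of an increasing sequence of unital subalgebras, each a corner of a matrix algebra over $C(Y)$ for some finite complex $Y$. This is (2) combined with the range theorem of \cite{EG} and with \cite{EGL}.
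\item If $C$ has real rank zero, an automorphism of $C$ acting trivially on total $K$-theory is approximately inner \cite{DL, Dad}.
\end{enumerate}
\end{theorem}

The theorem applies to $eSe$ for any nonzero projection $e\in S$, and $S\cong eSe\otimes\K$ by Brown's theorem. A subalgebra of $S$ is called nondegenerate if it contains an approximate unit for $S$. Approximate unitary equivalence refers to unitaries in the multiplier algebra $M(S)$.

\begin{definition}
A \emph{homogeneous filtration} of $S$ is an increasing sequence of nondegenerate $C^*$-subalgebras $B_k\cong C(Y_k)\otimes\K$, $k\ge0$, with dense union, where each $Y_k$ is a finite complex.
\end{definition}

Tensoring Theorem \ref{Class}(3) with $\K$ shows that a homogeneous filtration exists.

\section{Attracting subalgebras}\label{SecAttract}

\begin{definition}
A $C^*$-subalgebra $D\subseteq S$ is \emph{attracting} if $\dist(\alpha^n(a),D)\to0$ as $n\to\infty$ for every $a\in S$.
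\end{definition}

\begin{example}
For a Wieler solenoid, the Fell algebra $F=C^*(G_0(\Per))$ of \cite{DY} is attracting, because the algebras $\alpha^{-n}(F)$ increase and have dense union.
\end{example}

Three lemmas are needed for the general case. Put $\epsilon=\epsilon_X/4$. A \emph{square} is a quadruple $(x,y,x',y')$ of points of $X^u(\Per)$ with
\[ x\in X^s(y,\epsilon),\quad x'\in X^s(y',\epsilon),\quad x'\in X^u(x,\epsilon),\quad y'\in X^u(y,\epsilon). \]
In a square $x'=[y',x]$, and $(x',y',x,y)$ is again a square.

\begin{lemma}\label{Flat}
Let $a\in C_c(G^s(\Per))$ be supported in the graph of a map \eqref{basic}, and let $a_n=\alpha^n(a)$. There are $\delta_n\to0$ such that, for all large $n$,
\begin{enumerate}
\item $a_n(x,y)\ne0$ implies $x\in X^s(y,\delta_n)$;
\item $|a_n(x,y)-a_n(x',y')|\le\delta_n$ for every square $(x,y,x',y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
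Write $a'(z)=a(h(z),z)$, so that $a'\in C_c(X^u(y_0,\delta))$. If $a_n(x,y)\neq0$, then $y=\varphi^n(z)$ and $x=\varphi^n(h(z))$ for some $z\in\supp a'$. Hence $x\in X^s(y,\gamma^{n-k}\epsilon_X/2)$, which gives (1).

For (2), by symmetry we may assume $a_n(x,y)\ne0$. With $z$ as above, $z'=\varphi^{-n}(y')$ belongs to $X^u(z,\gamma^n\epsilon)$. Once $n$ exceeds a bound depending only on $a$, the point $z'$ is in the domain of $h$ and
\[ \varphi^k(h(z'))=[\varphi^k(z'),\varphi^k(x_0)]=[\varphi^k(z'),\varphi^k(h(z))]. \]
For $k\le j\le n$ we have $d(\varphi^j(z'),\varphi^j(h(z)))\le\epsilon+\epsilon_X/2$. We may therefore apply $\varphi^{n-k}$ inside the bracket, obtaining $\varphi^n(h(z'))=[y',x]=x'$. Thus $a_n(x,y)-a_n(x',y')=a'(z)-a'(z')$, and (2) follows from uniform continuity of $a'$.
\end{proof}

Choose $\eta>0$ such that, whenever $d(x,c)<2\eta$, the points $[x,c]$ and $[c,x]$ are defined and lie within $\epsilon/2$ of both $x$ and $c$. Choose finitely many distinct $c_i\in X^h$ and nonnegative $f_i\in C(X)$ with $\sum_if_i^2=1$, where $f_i$ is supported in the open ball $O_i$ of radius $\eta$ about $c_i$. Define $V_i,V:\Hs\to\Hs\otimes\Hs$ by
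\[ V_i\delta_x=f_i(x)\,\delta_{[c_i,x]}\otimes\delta_{[x,c_i]},\qquad V=\sum_iV_i. \]
The pair $(y,z)=([c_i,x],[x,c_i])$ determines $c_i=[y,z]$ and $x=[z,y]$, so $V$ is an isometry. Its range projection $p=VV^*$ is the projection of \cite[Section 5]{KPW}. We view the Hilbert $S$-module $\Hs\otimes S$ isometrically as a space of operators $\Hs\to\Hs\otimes\Hs$.

\begin{lemma}\label{Module}
The projection $p$ belongs to $U\otimes S$, and left multiplication by $V$ is an adjointable isometry of Hilbert $S$-modules $S\to\Hs\otimes S$.
\end{lemma}

\begin{proof}
By the local product structure, $x\mapsto([c_j,x],[x,c_j])$ is a homeomorphism from $O_j$ onto an open subset of $X^s(\Per)\times X^u(\Per)$. Also $[c_i,x]=[c_i,[c_j,x]]$ and $[x,c_i]=[[x,c_j],c_i]$. Comparing with \eqref{basic}, we see that
\begin{equation}\label{bisection}
x\longmapsto\big(([c_i,x],[c_j,x]),\ ([x,c_i],[x,c_j])\big)
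\end{equation}
is a homeomorphism from $O_i\cap O_j$ onto an open bisection of $G^u(\Per)\times G^s(\Per)$. It carries $f_if_j$ to a compactly supported continuous function, which acts on $\Hs\otimes\Hs$ as $V_iV_j^*$. Hence $p\in U\otimes S$.

Write $V_i=\sum_{y\in X^h}\delta_y\otimes V_{i,y}$. The map $x\mapsto[c_i,x]$ is locally constant on $X^u(\Per)\cap O_i$, in the topology of $X^u(\Per)$, and each of its fibres meets $\supp f_i$ in a compact set. The operator $V_{i,y}$ is given by the function with value $f_i(x)$ at $([x,c_i],x)$ for $x$ in the fibre over $y$, and value zero elsewhere. So $V_{i,y}\in C_c(G^s(\Per))$. Moreover, for $a\in C_c(G^s(\Per))$ only finitely many $V_{i,y}a$ are nonzero. Thus $Va\in\Hs\otimes S$ and $V^*(\delta_y\otimes a)=\sum_iV_{i,y}^*a\in S$. The second assertion follows by density.
\end{proof}

\begin{lemma}\label{Intertwine}
For every $a\in S$, $\ \|V\alpha^n(a)-(\alpha^n(a)\otimes1)V\|\to0$ as $n\to\infty$.
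\end{lemma}

\begin{proof}
It suffices to treat $a$ as in Lemma \ref{Flat} and a single $V_i$. Write $c=c_i$ and $f=f_i$. Each of the matrices $V_ia_n$ and $(a_n\otimes1)V_i$ has at most one nonzero entry in every row and column. The norm of their difference is therefore at most twice the supremum of the moduli of its entries.

We claim that there are $\delta_n'\to0$ with the following property. For large $n$, every nonzero entry of either matrix in column $y$ lies in a row $([c,x],[x,c])$, where $x\in X^h\cap X^s(y,\delta_n')$ and both $x$ and $y$ are within $2\eta$ of $c$. For $V_ia_n$ this is Lemma \ref{Flat}(1). A nonzero entry of $(a_n\otimes1)V_i$ has $f(y)\neq0$ and lies in a row $(x',[y,c])$ with $x'\in X^s([c,y],\delta_n)$. Put $x=[y,x']$. Then $[c,x]=[c,x']=x'$ and $[x,c]=[y,c]$. Since $[y,[c,y]]=y$, uniform continuity of the bracket shows that $d(x,y)\to0$ uniformly. This proves the claim.

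In such a position the two entries are $f(x)a_n(x,y)$ and $f(y)a_n([c,x],[c,y])$. As $(x,y,[c,x],[c,y])$ is a square, their difference tends to zero uniformly, by Lemma \ref{Flat}(2) and uniform continuity of $f$.
\end{proof}

\begin{theorem}\label{Attract}
Let $(B_k)$ be a homogeneous filtration of $S$. For every sufficiently large $k$ there is a unitary $v\in M(S)$ such that $vB_kv^*$ is attracting.
\end{theorem}

\begin{proof}
For large $k$ there is a projection $p'\in U\otimes B_k$ with $\|p-p'\|<1$. Fix $p'$, together with a unitary $u$ in the unitization of $U\otimes S$ such that $upu^*=p'$. We regard $p'$ as a norm continuous function $Y_k\to U\otimes\K$.

After increasing $k$, this function vanishes nowhere. To see this, take a nonzero projection $q\in U$ and a full projection $e\in B_0$. As $U\otimes S$ is simple, for large $k$ the element $q\otimes e$ is at distance less than $1$ from the ideal of $U\otimes B_k$ generated by $p'$. If $p'(y)=0$, it follows that $e(y)=0$. Then evaluation at $y$ annihilates $B_0$, contrary to nondegeneracy.

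The algebra $U\otimes\K$ is simple and not isomorphic to $\K$, so it contains no nonzero compact operator on $\Hs\otimes\ell^2$. Hence each $p'(y)$ has infinite rank. The ranges of these projections form a locally trivial Hilbert bundle over $Y_k$, which is trivial by Kuiper's theorem. We obtain a norm continuous family of isometries $Z(y):\ell^2\to\Hs\otimes\ell^2$ with range projections $p'(y)$. It defines an adjointable isometry $Z:B_k\to\Hs\otimes B_k$ satisfying
\[ ZZ^*=p',\qquad Z^*(\K(\Hs)\otimes B_k)Z\subseteq B_k. \]
Since $B_k$ is nondegenerate, tensoring with $S$ over $B_k$ extends $Z$ to an adjointable isometry $S\to\Hs\otimes S$.

By Lemma \ref{Module}, $uV$ is another such isometry with range projection $p'$. Therefore $v=V^*u^*Z$ is a unitary in $M(S)$. Let $a\in S$. By Theorem \ref{Known}(3), $\alpha^n(a)\otimes1$ asymptotically commutes with $u$. Together with Lemma \ref{Intertwine}, this shows that
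\[ v^*\alpha^n(a)v=Z^*uV\alpha^n(a)V^*u^*Z \]
differs from $Z^*(\alpha^n(a)\otimes1)p'Z$ by a sequence tending to zero. Finally $\alpha^n(a)U\subseteq\K(\Hs)$, so $(\alpha^n(a)\otimes1)p'\in\K(\Hs)\otimes B_k$. Thus $\dist(v^*\alpha^n(a)v,B_k)\to0$.
\end{proof}

\section{$K$-theory and the trace}\label{SecK}

Using Theorem \ref{Attract}, fix an attracting subalgebra $D\cong C(Y)\otimes\K$ with $Y$ a finite complex.

\begin{theorem}\label{Finite}
There is a finitely generated graded subgroup $H=H_0\oplus H_1$ of $K_*(S)$ with $\alpha_*(H)\subseteq H$ and $K_*(S)=\bigcup_{n\ge0}\alpha_*^{-n}(H)$. The torsion subgroup of $K_*(S)$ and the groups $K_*(S;\Z/m)$, $m\geq2$, are finite.
\end{theorem}

\begin{proof}
The image $H'$ of $K_*(D)$ in $K_*(S)$ is finitely generated. Represent $x\in K_*(S)$ by projections and unitaries in matrices over the unitization of $S$. For large $n$, their images under $\alpha^n$ are close to projections and unitaries over the unitization of $D$. So $\alpha_*^n(x)\in H'$ for all large $n$, and
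\[ H=\{x\mid\alpha_*^n(x)\in H'\text{ for all }n\ge0\}\subseteq H' \]
has the required properties.

The injective map $\alpha_*$ permutes the finite torsion subgroup of $H$, and it eventually carries each torsion element of $K_*(S)$ into that subgroup. The two torsion subgroups are therefore equal. Also, $K_*(S)/mK_*(S)$ is an inductive limit of copies of the finite group $H/mH$, so it is finite. The Bockstein sequence gives the last assertion.
\end{proof}

Fix the class $x_0$ of a nonzero projection, and normalize $\tau$ so that $\tau(x_0)=1$. The second assertion of the next theorem is well known from Markov partitions; we include it because it comes out of the same argument.

\begin{theorem}\label{Range}
We have $\tau(K_0(S))\subseteq\Q(\lambda)$. Moreover, $\lambda$ is an algebraic integer whose other conjugates have modulus less than $\lambda$.
\end{theorem}

\begin{proof}
Given a projection $e\in S$, choose projections $e_n\in D$ with $\|\alpha^n(e)-e_n\|\to0$. Let $r_n(e)$ be the sum of the ranks of $e_n$ over the components of $Y$. Up to finitely many terms, this sequence is independent of the choices, additive on orthogonal sums, and invariant under Murray--von Neumann equivalence. For the last point, apply the attracting property to a partial isometry. We obtain a homomorphism $x\mapsto(r_n(x))_n$ from $K_0(S)$ to $\prod\Z/\bigoplus\Z$. For large $n$ it satisfies
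\[ r_n(\alpha_*x)=r_{n+1}(x),\qquad\text{and}\qquad r_n(x)\ge1\ \text{ if }\tau(x)>0, \]
the latter by Theorem \ref{Class}(1). Applying the inequality to $\pm(kx-jx_0)$ for rationals $j/k\neq\tau(x)$, we get
\begin{equation}\label{ratio}
\frac{r_n(x)}{r_n(x_0)}\to\tau(x),\qquad\text{and in particular}\qquad\frac{r_{n+1}(x_0)}{r_n(x_0)}\to\lambda.
\end{equation}

By Theorem \ref{Finite} and the Cayley--Hamilton theorem, $\alpha_*$ is annihilated by a monic integer polynomial. Hence $\lambda$ is an algebraic integer, and each $F_x(z)=\sum_nr_n(x)z^n$ belongs to $\Q(z)$. We may assume that all coefficients of $F=F_{x_0}$ are positive. Its radius of convergence is $1/\lambda$ and $|F(z)|\le F(|z|)$, so $F$ has a pole at $1/\lambda$. Consequently
\begin{equation}\label{abel}
b_n=o(r_n(x_0))\quad\Longrightarrow\quad\sum_nb_nz^n=o(F(|z|))\ \text{ as }|z|\uparrow1/\lambda.
\end{equation}
By \eqref{ratio} and \eqref{abel}, the function $F_x/F\in\Q(z)$ tends to $\tau(x)$ as $z\uparrow1/\lambda$. Thus $\tau(x)\in\Q(\lambda)$.

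If $\mu\ne\lambda$ is a conjugate of $\lambda$, then $F$ has poles of equal order at $1/\mu$ and $1/\lambda$. In particular $|\mu|\le\lambda$. By \eqref{ratio} and \eqref{abel}, $(1-\lambda z)F(z)=o(F(|z|))$. If $|\mu|=\lambda$, letting $z$ tend radially to $1/\mu$ would contradict the equality of the orders.
\end{proof}

Put $\nu=[\Q(\lambda):\Q]$ and $L=\tau(H_0)$. This is a nonzero finitely generated subgroup of $\Q(\lambda)$ with $\lambda L\subseteq L$, so it is free of rank $\nu$. The next lemma is a version of results of Elliott \cite{Ell} and Handelman \cite{Han}.

\begin{lemma}\label{Basis}
There is a basis $\ell_1,\dots,\ell_\nu$ of $L$, consisting of positive numbers, in which every entry of the matrix of multiplication by $\lambda^N$ tends to $+\infty$ with $N$.
\end{lemma}

\begin{proof}
Let $T$ be the operator on $L\otimes\R$ induced by multiplication by $\lambda$, and let $\hat\tau:L\otimes\R\to\R$ extend the inclusion of $L$. The eigenvalues of $T$ are the conjugates of $\lambda$, each simple, and $\hat\tau T=\lambda\hat\tau$. By Theorem \ref{Range}, $\lambda^{-N}T^Ny\to\hat\tau(y)\xi$ for a vector $\xi$ with $\hat\tau(\xi)=1$. It suffices to find a basis of positive numbers in which all coordinates of $\xi$ are positive. Choose finitely many positive elements of $L$ that span a cone with $\xi$ in its interior. We make their coordinates nonnegative, one element at a time.

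Start with any basis of positive numbers. Suppose that $\sum n_k\ell_k>0$ has a negative coordinate, and let $n_i>0$ and $n_j<0$ be a largest and a smallest coordinate. Subtract the smaller of $\ell_i,\ell_j$ from the larger. The new basis is positive, and its cone contains the old one. One of $n_i,n_j$ is replaced by $n_i+n_j$, which lies strictly between them. Thus either the range of the coordinates shrinks or fewer coordinates are extreme. After finitely many steps no coordinate is negative.
\end{proof}

\section{The complex $W$ and the inductive limit structure}\label{SecLimit}

Choose $x_1,\dots,x_\nu\in H_0$ with $\tau(x_j)=\ell_j$, and let $I=H_0\cap\ker\tau$. Then $H_0=\Z x_1\oplus\dots\oplus\Z x_\nu\oplus I$ and $\alpha_*(I)\subseteq I$.

\subsection{The complex}
For $n\ge2$, let $R_n$ be the closed unit disc with the identifications $z\sim e^{2\pi i/n}z$ on its boundary. Let $R_0=S^2$ be the disc with its boundary collapsed. The image of $1$ is the base point. We have $\widetilde K^0(R_n)=\Z/n$ and $K^1(R_n)=0$. Each reduced class is pulled back from $S^2$, so it has the form $[E]-1$ for a line bundle $E$.

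Every homomorphism $\Z/n\to\Z/n'$ is induced by a based map $R_{n'}\to R_n$. For the zero homomorphism take a constant map. Otherwise, if $1\mapsto j$, the map $re^{i\theta}\mapsto re^{ij\theta}$ respects the identifications and has degree $j$ on the $2$-cell.

Decompose $I$ and $H_1$ into cyclic groups, say $s$ in total. Let $W_1$ be the wedge of the following spaces: the interval $[0,1]$ based at $0$, a copy of $R_n$ for each summand $\Z/n$ of $I$, and a copy of the reduced suspension of $R_n$ for each summand $\Z/n$ of $H_1$. Call the wedge point $w_1$. For $2\le j\le\nu$ let $W_j=\{w_j\}$ be a point, and put
\[ W=W_1\sqcup\dots\sqcup W_\nu. \]
We identify $K^*(W)$ with $H$ so that $\widetilde K^*(W_1)=I\oplus H_1$ and $x_j$ is the class of the trivial line bundle on $W_j$.

\begin{lemma}\label{Maps}
Let $m=s^2+3$. For every graded endomorphism $\theta$ of $\widetilde K^*(W_1)$ there are continuous maps $g_1,\dots,g_m:W_1\to W_1$ such that $\sum_kg_k^*=\theta$ on $\widetilde K^*(W_1)$, and the orbit of $w_1$ under the semigroup that they generate is dense.
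\end{lemma}

\begin{proof}
Write $\theta$ as the sum of its $s^2$ matrix entries. Each entry is induced by a map that collapses $W_1$ onto one wedge summand and sends that summand into another; zero entries are induced by constant maps. For the three remaining maps, let $\pi:W_1\to[0,1]$ collapse the other summands, and let $\omega:[0,1]\to W_1$ be a continuous surjection. Take $\pi/2$, $(1+\pi)/2$ and $\omega\circ\pi$. These factor through an interval, so they vanish on reduced $K$-theory. The orbit of $w_1$ under the first two is dense in $[0,1]$, and the third maps this orbit onto a dense subset of $W_1$.
\end{proof}

\subsection{The connecting map}
The number $m$ does not depend on $\theta$. By Lemma \ref{Basis} we can fix $N\ge1$ such that
\[ \alpha_*^N(x_j)=\sum_iA_{ij}x_i+y_j,\qquad y_j\in I,\qquad A_{ij}>m\ \text{ for all }i,j. \]
Apply Lemma \ref{Maps} to the restriction of $\alpha_*^N$ to $I\oplus H_1$. Since $y_j+x_1$ is the class of a line bundle on $W_1$, there are vector bundles $E_j$ on $W$, of positive rank everywhere, with
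\[ [E_1]=\alpha_*^N(x_1)-mx_1,\qquad[E_j]=\alpha_*^N(x_j)\quad(j\ge2). \]
For $f\in C(W,\K)$ and $w\in W$, put
\begin{equation}\label{psi}
\psi_0(f)(w)=\bigoplus_{k=1}^mf(g_k(w))\ \oplus\ \bigoplus_{j=1}^\nu f(w_j)\otimes1_{E_j(w)},
\end{equation}
omitting the first sum when $w\notin W_1$. The right side acts on the tensor product of $\ell^2$ with a vector bundle of positive rank. Trivializing this Hilbert bundle by Kuiper's theorem makes $\psi_0$ a nondegenerate endomorphism of $C(W)\otimes\K$. It is injective, since the ranges of the $g_k$ and the points $w_j$ together are dense in $W$.

On $K^*(W)=H$, the map $\psi_0$ induces $\alpha_*^N$. For the $x_j$ this is the choice of the $E_j$. On reduced classes the point evaluations contribute nothing, and Lemma \ref{Maps} applies.

Let $B_\infty=\varinjlim(C(W)\otimes\K,\psi_0)$, with canonical maps $\iota_n=\iota_{n+1}\circ\psi_0$. Its shift $\sigma_0$ is the automorphism determined by $\sigma_0\circ\iota_n=\iota_n\circ\psi_0$. By Theorem \ref{Finite}, there is an isomorphism
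\[ \kappa:K_*(B_\infty)\to K_*(S),\qquad\kappa((\iota_n)_*x)=\alpha_*^{-Nn}(x), \]
and it intertwines $(\sigma_0)_*$ with $\alpha_*^N$.

\begin{proposition}\label{Model}
There is an isomorphism $B_\infty\to S$ that induces $\kappa$.
\end{proposition}

\begin{proof}
By \eqref{psi}, for every $w$ the operator $\psi_0^n(f)(w)$ has among its direct summands all $f(w_j)$ and all $f(g_{k_1}\cdots g_{k_l}(w_1))$ with $l<n$. If $f\ne0$, then for large $n$ the function $\psi_0^n(f)$ vanishes nowhere, and so it is full. Hence $B_\infty$ is simple.

Let $e\in C(W)\otimes\K$ be a constant projection of rank one, and let $C=\iota_0(e)B_\infty\iota_0(e)$. This is a unital inductive limit of the endomorphism algebras of the vector bundles $\psi_0^n(e)$, whose ranks tend to infinity. So $C$ is simple and infinite-dimensional, satisfies the UCT, has nuclear dimension at most three, and has a tracial state.

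On the $n$th stage, a tracial state of $C$ has the form $f\mapsto\int\Tr f(w)\,d\mu_n(w)$ for a unique finite measure $\mu_n$ on $W$. Formula \eqref{psi} gives
\begin{equation}\label{measures}
\mu_n=\sum_{k=1}^m(g_k)_*(\mu_{n+1}|_{W_1})+\sum_{i,j}\mu_{n+1}(W_i)\rank(E_j|_{W_i})\,\delta_{w_j}.
\end{equation}
In particular $\mu_n(W_j)=\sum_i\mu_{n+1}(W_i)A_{ij}$. The matrix $A$ is strictly positive, and $\sum_i\ell_iA_{ij}=\lambda^N\ell_j$. By the Perron--Frobenius theorem, the cones $\R_+^\nu A^k$ intersect in the ray through $(\ell_j)_j$. Therefore
\begin{equation}\label{masses}
\mu_n(W_j)=c\lambda^{-Nn}\ell_j,\qquad c=(\ell_1+\dots+\ell_\nu)^{-1}.
\end{equation}
If $(\mu_n')$ comes from a second tracial state, the second sums in \eqref{measures} agree. Hence, in total variation norm,
\[ \|\mu_n-\mu_n'\|\le m^k\|\mu_{n+k}-\mu_{n+k}'\|\le2m^k\lambda^{-N(n+k)}. \]
This tends to zero as $k\to\infty$, because $\lambda^N\ge A_{11}>m$. So the tracial state is unique. By \eqref{masses}, its pairing with $K_0$ is $c\,\tau\circ\kappa$.

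Choose a projection $e'\in S$ of class $x_1+\dots+x_\nu$. Theorem \ref{Class}(2) gives an isomorphism $C\to e'Se'$ inducing $\kappa$. The algebra $B_\infty$ is $C^*$-stable, being a sequential inductive limit of separable $C^*$-stable algebras \cite{HR}. Brown's theorem now gives $B_\infty\cong C\otimes\K$ and $S\cong e'Se'\otimes\K$, by isomorphisms that are compatible on $K$-theory with the inclusions of the corners. The result follows.
\end{proof}

\begin{lemma}\label{Power}
If two automorphisms $\beta,\beta'$ of $S$ agree on $K_*(S)$, then $\beta^l$ and $(\beta')^l$ are approximately unitarily equivalent for some $l\ge1$.
\end{lemma}

\begin{proof}
Let $t$ be the order of the torsion subgroup of $K_*(S)$. By Theorem \ref{Finite}, there is $l\geq 1$ such that $\beta^l$ and $(\beta')^l$ act trivially on $K_*(S;\Z/n')$ for every divisor $n'$ of $t$. Given $n$, put $n'=\gcd(n,t)$. The $n$-torsion and the $n'$-torsion of $K_*(S)$ coincide. The Bockstein sequences then show that $K_*(S;\Z/n)$ is generated by the natural images of $K_*(S)$ and $K_*(S;\Z/n')$. Hence $\theta=\beta^{-l}(\beta')^l$ acts trivially on total $K$-theory.

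Let $e\in S$ be a nonzero projection. By stable rank one there is a unitary $u\in M(S)$ with $u\theta(e)u^*=e$. The restriction of $\Ad u\circ\theta$ to $eSe$ is approximately inner by Theorem \ref{Class}(4), and unitaries of $eSe$ extend to $M(S)$ by adding $1-e$. Since $S$ has an approximate unit of projections, $\theta$ is approximately inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose first that $(X,\varphi)$ is mixing, and identify $B_\infty$ with $S$ by Proposition \ref{Model}. The ranges $B_k$ of the maps $\iota_k$ form a homogeneous filtration, and $\sigma_0^{-1}(B_k)=B_{k+1}$. A second application of Theorem \ref{Attract} gives $k$ and $v$ such that $B=vB_kv^*$ is attracting. This is (3). Apply Lemma \ref{Power} to $\sigma_0$ and $\alpha^N$, and put
\[ \sigma=\Ad v\circ\sigma_0^l\circ\Ad v^*. \]
Then (1) and (2) hold. The group $K_*(B)$ maps isomorphically onto $\alpha_*^{-Nk}(H)$, which gives (4).

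In the irreducible case, Smale's decomposition theorem splits $X$ into clopen sets $X_0,\dots,X_{q-1}$ that are cyclically permuted by $\varphi$, with $(X_0,\varphi^q)$ mixing. Accordingly $S=\bigoplus_{i=0}^{q-1}\alpha^i(S')$, where $S'$ is the stable algebra of $(X_0,\varphi^q)$ and has canonical automorphism $\alpha^q|_{S'}$. Take $B'$ and $\sigma'$ for $S'$. Then $B=\bigoplus_i\alpha^i(B')$ and $\sigma=\bigoplus_i\alpha^i\sigma'\alpha^{-i}$ satisfy (1)--(4).
\end{proof}

\begin{example}[$aab/ab$-solenoid]
For the running example of \cite{DY}, $K_0(S)=\Z^2$ with $\alpha_*=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and $K_1(S)=\Z$. Here $\lambda=(3+\sqrt5)/2$, $\nu=2$ and $I=0$. Our construction replaces the non-Hausdorff spectrum found there by the disjoint union of $[0,1]\vee S^3$ and a point.
\end{example}

\section{Further remarks on optimality}\label{SecSharp}

The number of components in Theorem \ref{Main} cannot be lowered. Suppose that $S$ is an inductive limit of copies of $C(W)\otimes\K$ and that $W$ has $k$ components. At each stage the trace of a projection depends only on its $k$ ranks, so $\tau(K_0(S))$ has rank at most $k$. Since it contains $L$, we get $k\ge\nu$.

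Next we show that the groupoid form of the theorem of \cite{DY} does not extend beyond Wieler solenoids.

\begin{proposition}
Suppose that $G^s(\Per)$ is the union of an increasing sequence of open subgroupoids whose $C^*$-algebras are Fell algebras. Then the stable sets of $X$ are totally disconnected.
\end{proposition}

\begin{proof}
By continuity of \eqref{bisection}, the set
\[ E=\bigcup_{i,j}\{([x,c_i],[x,c_j])\mid x\in\supp f_i\cap\supp f_j\} \]
is compact, so it lies in one of the given subgroupoids $G$. A principal groupoid with Fell algebra is Cartan \cite{Cla}: each unit has a neighbourhood over which the restricted groupoid is relatively compact. As $G$ is \'etale and principal, a smaller neighbourhood meets each $G$-orbit at most once. Compact sets of units therefore meet the orbits in boundedly many points. It follows, as in \cite[Section 6]{DY}, that the subgroupoid $G'$ generated by $E$ equals $E\cup\dots\cup E^M$ for some $M$. So $G'$ is compact, and $d(\varphi^n(z),\varphi^n(z'))\to0$ uniformly for $(z,z')\in G'$.

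For $x\in X$, the points $[x,c_i]$ with $f_i(x)\ne0$ lie in a single $G'$-orbit. This orbit is a locally constant function of $x$ along each stable set. Suppose that $x$ and $x'$ lie in a connected subset of a stable set. Then so do $\varphi^{-n}(x)$ and $\varphi^{-n}(x')$. Hence there is $(z_n,z_n')\in G'$ with $z_n\in X^s(\varphi^{-n}(x),\epsilon)$ and $z_n'\in X^s(\varphi^{-n}(x'),\epsilon)$. Therefore
\[ d(x,x')\le2\gamma^n\epsilon+d(\varphi^n(z_n),\varphi^n(z_n'))\to0. \qedhere \]
\end{proof}

Finally, let $g$ be the map of slope three on a wedge of two oriented circles $a,b$ given by
\[ g(a)=aba^{-1},\qquad g(b)=bab^{-1}. \]
The letters $a^{\pm1}$ and $b^{\pm1}$ alternate in all iterates, so no edge is folded. A neighbourhood of the vertex is mapped onto an arc, and the transition matrix is strictly positive. The inverse limit is thus a mixing Williams solenoid \cite{Wil}, and in particular a Wieler solenoid. Let $\Per$ consist of the fixed point given by the vertex.

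\begin{proposition}
For this solenoid the following hold.
\begin{enumerate}
\item $S$ is not an inductive limit of algebras $C(W)\otimes\K$ with $W$ a finite complex of dimension at most two.
\item If $B\cong C(W)\otimes\K$ and $\sigma$ satisfy Theorem \ref{Main}(1), with $W$ any compact Hausdorff space, then $\sigma$ is not approximately unitarily equivalent to $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We compute with the Fell algebra $F=C^*(G_0(\Per))$, for which $S=\varinjlim(F,\alpha)$, following the treatment of the $aab/ab$-solenoid in \cite{DY}. Let $a_0,b_0$ be the initial ends of the edges and $a_1,b_1$ the terminal ends. The spectrum of $F$ consists of the two open edges and a set $\mathcal T$ of further points, one for each pair $(a_i,b_j)$ of ends that are adjacent somewhere in the tiling of the line $X^u(\Per)$. Both $(a_0,b_0)$ and $(a_1,b_0)$ occur. For $\Lambda=\Z$ or $\Z/2$, the ideal of the open edges gives an exact sequence
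\[ 0\to K_0(F;\Lambda)\to\Lambda^{\mathcal T}\xrightarrow{\ \partial\ }\Lambda^2\to K_1(F;\Lambda)\to0, \]
where, up to an overall sign, $\partial(a_i,b_j)=((-1)^i,(-1)^j)$. In particular $K_1(F)=\Z/2$.

Let $r_a,r_b:K_0(F;\Lambda)\to\Lambda$ be the ranks along the two edges. As a point of $a$ approaches the end $a_i$, its representation converges to the direct sum of the representations at the pairs containing $a_i$. So $r_a$ is the sum of the coordinates at those pairs, for either value of $i$, and similarly for $r_b$. Over $\Z$, both $2r_a$ and $2r_b$ equal the sum of all coordinates, so $r_a=r_b$. The representation at a point of an open edge, composed with $\alpha$, is the direct sum of those at its preimages under $g$. Hence, for both choices of $\Lambda$,
\[ r_a\alpha_*=2r_a+r_b,\qquad r_b\alpha_*=r_a+2r_b. \]

The class $y=(a_0,b_0)+(a_1,b_0)\in K_0(F;\Z/2)$ has $r_a(y)=1$ and $r_b(y)=0$. Thus $r_a+r_b$ is nonzero on $K_0(F;\Z/2)$ and vanishes on reductions of integral classes. It must be the Bockstein map onto $K_1(F)$. It is $\alpha_*$-invariant, so $K_1(S)=\Z/2$. Since $K^1(W)$ is torsion-free when $\dim W\le2$, this proves (1).

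The maps $3^{-n}r_a$ on the successive stages define a nonzero positive homomorphism $K_0(S)\to\Z[1/3]$. By Theorem \ref{Class}(1) it is a multiple of $\tau$, and we rescale $\tau$ to equal it. Let $\bar\tau:K_0(S)/2K_0(S)\to\Z/2$ be its reduction. The class $y+\alpha_*y$ has zero Bockstein and $r_a(y+\alpha_*y)=1$. So it lies in $K_0(S)/2K_0(S)$, and $\bar\tau(y+\alpha_*y)=1$. Consequently $\bar\tau$ has no $\alpha_*$-invariant extension to $K_0(S;\Z/2)$.

Now let $B$ and $\sigma$ be as in (2), and suppose that $\sigma$ is approximately unitarily equivalent to $\alpha$. Then $\sigma_*=\alpha_*$ on total $K$-theory. On $K_0(B)$ the trace is given by integrating the rank function against a measure $\mu$ on $W$, whose values on clopen sets lie in $\Z[1/3]$. Hence $\rho(z)=\int\rank(z)\,d\mu\in\Z/2$ is defined for $z\in K_0(B;\Z/2)$.

Evaluation at a point of $W$, composed with $\sigma|_B$, is a finite direct sum of point evaluations and possibly a zero representation. So there is an additive map $T$ on $C(W,\Z)$ with $\rank(\sigma_*z)=T(\rank z)$, both integrally and modulo two. Every $f\in C(W,\Z)$ is the rank of an integral class, so $\int Tf\,d\mu=3\int f\,d\mu$. It follows that $\rho\sigma_*=\rho$. Thus $\rho$ passes to the inductive limit and gives a $\sigma_*$-invariant extension of $\bar\tau$ to $K_0(S;\Z/2)$. This contradiction proves (2).
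\end{proof}

\begin{thebibliography}{99}

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{Cla} L. O. Clark, \emph{Classifying the types of principal groupoid $C^*$-algebras}, J. Operator Theory 57 (2007).

\bibitem{Dad} M. Dadarlat, \emph{Morphisms of simple tracially AF algebras}, Internat. J. Math. 15 (2004).

\bibitem{DL} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. 84 (1996).

\bibitem{DEGY} R. J. Deeley, M. Ery\"uzl\"u, M. Goffeng and A. Yashinski, \emph{Wieler solenoids: non-Hausdorff expansiveness, Cuntz--Pimsner models, and functorial properties}, arXiv:2310.00415.

\bibitem{DGMW} R. J. Deeley, M. Goffeng, B. Mesland and M. F. Whittaker, \emph{Wieler solenoids, Cuntz--Pimsner algebras and $K$-theory}, Ergodic Theory Dynam. Systems 38 (2018).

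\bibitem{DGY} R. J. Deeley, M. Goffeng and A. Yashinski, \emph{Smale space $C^*$-algebras have nonzero projections}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{DS} R. J. Deeley and K. R. Strung, \emph{Nuclear dimension and classification of $C^*$-algebras associated to Smale spaces}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{DY} R. J. Deeley and A. Yashinski, \emph{The stable algebra of a Wieler solenoid: inductive limits and $K$-theory}, arXiv:1803.08975.

\bibitem{Ell} G. A. Elliott, \emph{On totally ordered groups, and $K_0$}, in Lecture Notes in Math. 734, Springer, 1979.

\bibitem{EG} G. A. Elliott and G. Gong, \emph{On the classification of $C^*$-algebras of real rank zero, II}, Ann. of Math. 144 (1996).

\bibitem{EGL} G. A. Elliott, G. Gong and L. Li, \emph{Injectivity of the connecting maps in AH inductive limit systems}, Canad. Math. Bull. 48 (2005).

\bibitem{EGLN} G. A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{On the classification of simple amenable $C^*$-algebras with finite decomposition rank, II}, arXiv:1507.03437.

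\bibitem{GWZ} D. M. Gerontogiannis, M. F. Whittaker and J. Zacharias, \emph{A geometric representative for the fundamental class in $KK$-duality of Smale spaces}, arXiv:2205.13395.

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable $C^*$-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).

\bibitem{Goo} K. R. Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. 36 (1992).

\bibitem{Han} D. Handelman, \emph{Positive matrices and dimension groups affiliated to $C^*$-algebras and topological Markov chains}, J. Operator Theory 6 (1981).

\bibitem{HR} J. Hjelmborg and M. R{\o}rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. 155 (1998).

\bibitem{KPW} J. Kaminker, I. F. Putnam and M. F. Whittaker, \emph{$K$-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. 730 (2017); arXiv:1009.4999.

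\bibitem{KP} D. B. Killough and I. F. Putnam, \emph{Trace asymptotics for $C^*$-algebras from Smale spaces}, arXiv:1208.5013.

\bibitem{PY} V. Proietti and M. Yamashita, \emph{Homology and $K$-theory of dynamical systems III. Beyond stably disconnected Smale spaces}, arXiv:2207.03118.

\bibitem{Put} I. F. Putnam, \emph{$C^*$-algebras from Smale spaces}, Canad. J. Math. 48 (1996).

\bibitem{PS} I. F. Putnam and J. Spielberg, \emph{The structure of $C^*$-algebras associated with hyperbolic dynamical systems}, J. Funct. Anal. 163 (1999).

\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Tho} K. Thomsen, \emph{$C^*$-algebras of homoclinic and heteroclinic structure in expansive dynamics}, Mem. Amer. Math. Soc. 206 (2010).

\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. 185 (2017).

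\bibitem{Wie} S. Wieler, \emph{Smale spaces via inverse limits}, Ergodic Theory Dynam. Systems 34 (2014).

\bibitem{Wil} R. F. Williams, \emph{One-dimensional non-wandering sets}, Topology 6 (1967).

\bibitem{Win} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras}, Invent. Math. 187 (2012).

\end{thebibliography}

\end{document}
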